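\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\kket}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fe}{F_{\rm e}}
\newcommand{\FG}{F_{\rm GHZ}}
\newcommand{\Lp}{\Lambda^{\perp}}
\begin{document}

\title{Universal GKP Encoding for GHZ-State Transmission over Bosonic Quantum MIMO Channels with Unknown Singular Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much channel-state information (CSI) finite-energy Gottesman--Kitaev--Preskill (GKP) codes need on nonunitary quantum multiple-input multiple-output (QuMIMO) channels. We prove that one GKP code and one decoder, with no CSI and at fixed mean photon number, attain the thermal-input coherent information simultaneously on all Gaussian attenuating links with bounded excess noise. For pure loss with ordered transmissivities $\tau_1\ge\dots\ge\tau_M$, a converse shows that this rate is the capacity under unknown singular frames whenever $\tau_j+\tau_{M+1-j}\ge1$ for all $j$. The two-mode capacity follows for every spectrum. At high energy, knowledge of the frames increases capacity if and only if $\tau_1>1/2>\tau_M$. We also derive a closed-form fidelity bound for a single channel use. On a recent three-mode benchmark, it certifies Greenberger--Horne--Zeilinger (GHZ) and entanglement fidelities of at least $0.992$ with receiver CSI and joint quantum recovery. The reported values with CSI at both ends and local recovery are about $0.87$ and $0.85$.
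\end{abstract}

\section{Introduction}
A multimode optical link with crosstalk and unequal attenuation is a nonunitary QuMIMO channel. Its singular values fix the losses, and its singular frames fix the mode combinations that suffer them. Koudia \emph{et al.}~\cite{Koudia} sent a GHZ state over such a link using three GKP qubits~\cite{GKP}, passive meshes, amplification, and local Steane recovery. Their simulations give GHZ fidelity $0.87$ when both ends know the frames and about $0.45$ when neither does. They conclude that the frames are a critical resource.

The question addressed here is whether this need belongs to the channel or to the transceiver. Existing GKP coding theorems assume a known channel and unconstrained energy. They cover displacement noise~\cite{HP}, pure loss~\cite{Noh,Zheng,Subramanian}, and, most recently, single-mode Gaussian-dilatable channels~\cite{ZJ}. In the last work, Zheng and Jiang leave open the rates of GKP codes at fixed mean energy per mode. Polar codes reach the energy-constrained capacity of a known pure-loss channel~\cite{Mandal}. For QuMIMO links, Culf and Albert~\cite{CA} determine the capacity when the transfer matrix is a corner of a Haar unitary, redrawn at each use and known to the receiver. They do not claim their capacity formula in the presence of propagation loss. Universal codes are known for finite-dimensional quantum channels, with a regularized capacity formula~\cite{BBN}, and universal lattice codes are known for classical MIMO~\cite{CLB}.

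We answer the question with three results. Theorem~\ref{thm:oneshot} bounds the fidelity of any finite-energy GKP code under unequal loss by a Gaussian lattice sum. Theorem~\ref{thm:universal} gives GKP codes of fixed mean energy that need no CSI at either end. For pure loss it also settles the fixed-energy question of~\cite{ZJ}. Theorem~\ref{thm:capacity} is a converse for all codes and spectra, which matches Theorem~\ref{thm:universal} under a pairing condition on the spectrum. Section~\ref{sec:bench} applies these results to the link of~\cite{Koudia}. All new numbers are evaluations of proved formulas, and no simulation is used.

\section{Channel and Transceiver Model}
\subsection{Gaussian QuMIMO propagation}
One use of the link acts on $M$ modes through a contraction
\begin{equation}
T=U_R\diag(\sqrt{\tau_1},\dots,\sqrt{\tau_M})U_T^\dagger,\quad \tau_1\ge\dots\ge\tau_M,
\end{equation}
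with vacuum entering the loss ports. A Gaussian random displacement of covariance $Y_{\rm ex}$ follows, as in~\cite{Koudia}. We write $\cN_x$ for the channel with $x=(T,Y_{\rm ex})$. The parameter lies in the compact set $\mathcal X$ defined by $\|T\|\le1$ and $0\preceq Y_{\rm ex}\preceq y_{\max}I$, for an arbitrary fixed $y_{\max}$. It is constant during a block of $n$ uses.

Let $\rho_N\propto[N/(N+1)]^{\hat n}$ be the thermal state with $N$ photons per mode, where $\hat n$ is the total photon number. Its coherent information is $I_N(x)=S(B)-S(E)$, with $B$ the output and $E$ the complementary output. For $Y_{\rm ex}=0$~\cite{HW},
\begin{equation}
I_N(x)=\sum_jq_N(\tau_j),\quad q_N(\tau)=g(\tau N)-g((1-\tau)N),
\label{eq:q}
\end{equation}
where $g(z)=(z+1)\log_2(z+1)-z\log_2z$. The function $q_N$ is increasing in $\tau$, and $q_N(1-\tau)=-q_N(\tau)$.

A block code of dimension $d$ has rate $n^{-1}\log_2d$. It has \emph{energy $N$} if its encoded maximally mixed state contains at most $nMN$ photons on average. Performance is measured by the entanglement fidelity $\Fe$ of the recovered logical channel. Conjugating that channel by a shared uniformly random logical Pauli makes it a Pauli channel with identity probability $\Fe$. Then $\FG\ge\Fe$ for a GHZ input. We bound $\Fe$ throughout, since an unrestricted receiver could raise $\FG$ alone by preparing the state locally.

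\subsection{Finite-energy GKP states}
On $m$ modes, set $D(\mu)=\exp[\sqrt\pi\sum_j(\mu_j\hat a_j^\dagger-\bar\mu_j\hat a_j)]$ for $\mu\in\mathbb C^m$. A GKP lattice $\Lambda\subset\mathbb C^m$ is contained in its dual $\Lp$ for the form $\operatorname{Im}\langle\mu,\mu'\rangle$, with index $d^2$. Let $V$ map $\mathbb C^d$ to the ideal codewords, with any choice of stabilizer phases. For $\mu\in\Lp$ we have $D(\mu)V=VP_\mu$. The logical Paulis $P_\mu$ agree up to phase within a coset of $\Lambda$ and are trace-orthogonal between cosets.

Every such code is a Gaussian-unitary image of a product of one-mode combs~\cite{GKP,Conrad}. Poisson summation on these combs gives $VV^\dagger=\sum_{\lambda\in\Lambda}P_\lambda^\dagger D(\lambda)$, where each $P_\lambda$ is a scalar and the identity fixes the normalization of $V$. Multiplying by $D(\mu)$ and expanding in the Pauli basis gives
\begin{align}
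V^\dagger XV&=\frac1d\sum_{\mu\in\Lp}\Tr[XD(\mu)]\,P_\mu^\dagger,\label{eq:poisson}\\
\sum_{i,j}\ket i\!\bra j\otimes V\ket i\!\bra jV^\dagger&=\frac1d\sum_{\mu\in\Lp}\bar P_\mu\otimes D(\mu).\label{eq:choi}
\end{align}
Both identities are tested against Schwartz operators $X$, whose Fock matrix elements decay faster than every power. Their characteristic functions are Schwartz functions. Examples are $\hat n\rho_N$ and $\rho_N^{1/2}Z\rho_N^{1/2}$ for bounded $Z$.

The damped encoder, its Gram matrix, and its L\"owdin orthonormalization are
\begin{equation}
K=\rho_N^{1/2}V,\qquad \mathsf G=K^\dagger K,\qquad W=K\mathsf G^{-1/2}.
\label{eq:W}
\end{equation}
The envelope is injective, so $\mathsf G$ is invertible. It equals the usual $e^{-\Delta^2\hat n}$ up to a constant, with $e^{-2\Delta^2}=N/(N+1)$. All our codes use the isometry $W$. We write $\kket K=\sum_i\ket i_R\otimes K\ket i$, so that
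\begin{equation}
\big\|\kket K-d^{-1/2}\kket W\big\|=\big\|\mathsf G^{1/2}-d^{-1/2}I\big\|_2 .
\label{eq:lowdin}
\end{equation}

Decoders are obtained by decoupling~\cite{HHWY}. Suppose a pure state on $RBE$ has an $RE$ marginal with squared fidelity $F$ to $(I/d)\otimes\sigma$, for some state $\sigma$. By Uhlmann's theorem, a channel on $B$ then recovers the maximally entangled state with fidelity at least $F$.

\section{Logical Decoder and CSI-Constrained Capacity}
\subsection{Recovery after one channel use}
Let $Y_{\rm ex}=0$ and $0<\tau_j<1$. Define $e_j=(1-\tau_j)N$ and
\begin{equation}
\nu_j=(N+1)\sqrt{\frac{e_j}{e_j+1}},\qquad \kappa_j=2N+1-2\nu_j>0 .
\label{eq:kappa}
\end{equation}
With coordinates $\mu_j$ taken in the input singular frame, put $\kappa(\mu)=\sum_j\kappa_j|\mu_j|^2$ and $\nu(\mu)=\sum_j\nu_j|\mu_j|^2$. Set
\begin{gather}
\Sigma=\sum_{\mu\in\Lp\setminus0}e^{-\pi\kappa(\mu)},\qquad
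\Theta=\sum_{\lambda\in\Lambda}e^{-\pi\nu(\lambda)},\nonumber\\
\theta=\sum_{\mu\in\Lp\setminus0}e^{-\pi(N+1/2)|\mu|^2}.
\label{eq:sums}
\end{gather}

\begin{theorem}\label{thm:oneshot}
If $\theta<1$, a receiver that knows $T$ can decode the code $W$ with
\begin{equation}
\Fe\ge\left[1+\frac{\Theta\Sigma}{(1-\theta)^2}\right]^{-1}-\theta .
\label{eq:oneshot}
\end{equation}
\end{theorem}

As $N\to\infty$, $\kappa_j\to\tau_j/(1-\tau_j)$, the exponent found in~\cite{Zheng}. The thermal reference state used below also appears in~\cite{ZJ}, where a related leakage bound is expanded at high energy. Equation~\eqref{eq:oneshot} holds at finite $N$ with no unspecified remainder.

\begin{IEEEproof}
In the singular frame, the complementary channel $\cN^c$ is a product of loss channels with transmissivities $1-\tau_j$. For one mode, the characteristic function of a two-mode squeezed vacuum gives
\begin{multline}
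\Tr[\rho_N^{1/2}D(\mu)\rho_N^{1/2}D(\mu')^\dagger]\\
=e^{-\pi(N+\frac12)(|\mu|^2+|\mu'|^2)+2\pi\sqrt{N(N+1)}\operatorname{Re}\mu\bar\mu'}.
\label{eq:tmsv}
\end{multline}
Put $h_j=(N+1)/(e_j+1)>1$. On mode $j$,
\begin{multline}
\cN^c\big(\rho_N^{1/2}D(\mu)\rho_N^{1/2}\big)\\
=e^{-\frac\pi2(h_j-1)|\mu|^2}\rho_{e_j}^{1/2}D(\sqrt{h_j}\,\mu)\rho_{e_j}^{1/2}.
\label{eq:petz}
\end{multline}
This expresses the known fact that the Petz map of loss is an amplifier~\cite{LDW}. To verify it, pair both sides with $D(\mu')^\dagger$. The adjoint of $\cN^c$ sends $D(\mu')$ to $e^{-\pi\tau_j|\mu'|^2/2}D(\sqrt{1-\tau_j}\,\mu')$. By \eqref{eq:tmsv}, both pairings equal the exponential of
\[
-\pi(N+\tfrac12)|\mu|^2-\pi(e_j+\tfrac12)|\mu'|^2+2\pi\sqrt{e_j(N+1)}\operatorname{Re}\mu\bar\mu' .
\]

Let $\omega=(I/d)\otimes\bigotimes_j\rho_{e_j}$. By \eqref{eq:choi} and \eqref{eq:petz}, the input $\kket K$ produces the $RE$ operator $\psi=\omega^{1/2}(I+\Xi)\omega^{1/2}$, where
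\[
\Xi=\sum_{\mu\in\Lp\setminus0}\bar P_\mu\otimes\bigotimes_je^{-\frac\pi2(h_j-1)|\mu_j|^2}D(\sqrt{h_j}\,\mu_j)
\]
converges in norm. Put $\chi=\Tr[\omega^{1/2}\Xi\omega^{1/2}\Xi^\dagger]$. Pauli orthogonality leaves only pairs $\mu,\mu'$ in the same coset. Applying \eqref{eq:tmsv} with $e_j$ in place of $N$ yields
\begin{equation}
\chi\le\!\!\sum_{\substack{\mu,\mu'\in\Lp\setminus0\\ \mu-\mu'\in\Lambda}}\!\!
e^{-\frac\pi2\kappa(\mu)-\frac\pi2\kappa(\mu')-\pi\nu(\mu-\mu')}\le\Theta\Sigma .
\end{equation}
The last step uses $ab\le(a^2+b^2)/2$.

Let $t=\Tr\psi=\Tr\mathsf G$. Then
\[
\Tr[(\omega^{-1/4}\psi\omega^{-1/4})^2]=2t-1+\chi\le t^2+\chi .
\]
The sandwiched R\'enyi divergence of order $1/2$ is at most that of order $2$~\cite{BST}. Hence $F(\psi/t,\omega)\ge(1+\chi/t^2)^{-1}$, and decoupling gives a decoder with this fidelity on the input $t^{-1/2}\kket K$.

Finally, \eqref{eq:poisson} with $X=\rho_N$ gives $\|d\mathsf G-I\|\le\theta$. Thus $t\ge1-\theta$, and \eqref{eq:lowdin} is at most $\theta$. The sine of the angle between $\kket K$ and $\kket W$ is therefore at most $\theta$. This sine is the trace distance between the normalized inputs, so replacing $K$ by $W$ lowers the fidelity by at most $\theta$.
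\end{IEEEproof}

\subsection{Block codes without CSI}
\begin{theorem}\label{thm:universal}
Fix $N,R,\delta>0$, and let $\mathcal S=\{x\in\mathcal X:I_N(x)\ge R+\delta\}$. There is $c>0$ with the following property. For all large $n$, there are a GKP code of the form \eqref{eq:W} on $nM$ modes, with $\lceil nR\rceil$ logical qubits and energy $N$, and a single decoder, such that
\begin{equation}
\Fe\ge1-2^{-cn}\quad\text{on }\cN_x^{\otimes n}\text{ for every }x\in\mathcal S .
\end{equation}
\end{theorem}

The lattice is drawn from a version of the Buser--Sarnak family~\cite{BS}. Let $m=nM$, and let $\mathsf D$ be a diagonal $m\times m$ matrix of positive integers with determinant $d=2^{\lceil nR\rceil}$. For $r>0$, take
\begin{equation}
\Lp=\{r(a+\mathsf Ab)+ib/r:\ a\in\mathbb Z^m,\ b\in\mathsf D^{-1}\mathbb Z^m\}.
\label{eq:ensemble}
\end{equation}
Here $\mathsf A$ is symmetric, with independent entries uniform on $[0,d)$ on and above the diagonal. This lattice is a symplectic image of $\mathbb Z^m+i\mathsf D^{-1}\mathbb Z^m$, so it defines a code of dimension $d$. Before applying the envelope, we displace the ideal code by a uniformly random point of a fundamental cell of $\Lambda$.

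The ensemble has the two moments needed for decoupling. Related lattice averages are used in~\cite{CEF,ZJ}.

\begin{lemma}\label{lem:moments}
For every Schwartz operator $X$, we have $\E\,V^\dagger XV=(\Tr X)I/d$ and
\begin{equation}
\lim_{r\to\infty}\E\big\|V^\dagger XV-(\Tr X)I/d\big\|_2^2=\|X\|_2^2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The displacement multiplies the terms of \eqref{eq:poisson} by distinct characters of $\mathbb C^m/\Lambda$. This gives the mean. It also reduces the variance to $d^{-1}\E\sum_{\mu\in\Lp\setminus0}f(\mu)$, with $f(\mu)=|\Tr XD(\mu)|^2$.

For $b\ne0$, the map $\mathsf A\bmod d\mapsto\mathsf Ab\bmod\mathbb Z^m$ is a surjective homomorphism of tori, so its image is uniform. The averaged sum is therefore
\[
\sum_{a\ne0}f(ra)+r^{-m}\sum_{b\ne0}\int_{\mathbb R^m}f(u+ib/r)\,{\rm d}u .
\]
The first term tends to zero. The second is a Riemann sum with limit $d\int f$, and $\int f=\|X\|_2^2$ by the Weyl--Parseval identity.
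\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:universal}]
We combine Lemma~\ref{lem:moments} with typical Kraus operators~\cite{Klesse} and with the averaging over a finite set of channels used in~\cite{BBN}. A separate step controls the energy after orthonormalization. Constants $C$ do not depend on $n$ or $x$.

Dilate $\cN_x$ by the passive unitary with mode matrix
\[
u(T)=\begin{bmatrix}T&(I-TT^\dagger)^{1/2}\\(I-T^\dagger T)^{1/2}&-T^\dagger\end{bmatrix},
\]
followed by displacements controlled by the positions of $2M$ vacuum modes. For thermal input, $B$ and $E$ are Gaussian, with covariances continuous in $(x,N)$. By compactness there is $N'\in(0,N)$ with $I_{N'}\ge R+3\delta/4$ on $\mathcal S$. We use the envelope $\rho=\rho_{N'}$, so $K=\rho^{1/2}V$.

\emph{Step 1: discretization.} Consider an input with at most $mN$ photons on average, possibly entangled with a reference. Its outputs under $\cN_x^{\otimes n}$ and $\cN_{x'}^{\otimes n}$ differ in trace norm by at most
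\begin{equation}
Cn\|x-x'\|^{1/4}.
\label{eq:cont}
\end{equation}
Indeed, two passive unitaries differ by at most $\min\{2,k\|u-u'\|\}$ on the $k$-photon sector. Their output vectors thus differ in squared norm by at most $2mN\|u-u'\|$. Quadrature displacements $\xi,\xi'$ give states within trace distance $|\xi-\xi'|\sqrt{2mN+1}$. Driving both excess noises by the same normal vector gives $\E|\xi-\xi'|\le\sqrt{2m}\,\|Y_{\rm ex}^{1/2}-(Y'_{\rm ex})^{1/2}\|$. The matrix square root is $1/2$-H\"older, and \eqref{eq:cont} follows.

Choose a $2^{-\alpha n}$-net $x_1,\dots,x_L$ of $\mathcal S$ inside $\mathcal S$. It can be taken with $L\le C2^{\alpha pn}$, where $p$ is the real dimension of $\mathcal X$. The constant $\alpha>0$ is fixed in Step~2.

\emph{Step 2: decoupling.} Let $U_l$ be the dilating isometry of $\cN_{x_l}^{\otimes n}$. Let $S_l^B,S_l^E$ be the one-use output entropies for the thermal input, and let $\Pi_l^B,\Pi_l^E$ be the typical projectors of width $\delta/8$.

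The output spectra are products of geometric distributions with uniformly bounded means. The sums of the square roots of the eigenvalues are therefore uniformly bounded, which gives a uniform exponential moment for their negative logarithms. By Chernoff's bound, $\Pi_l^B\otimes\Pi_l^E$ fails with probability at most $2^{-\beta n}$ for large $n$, where $\beta>0$ does not depend on $l$ or $\alpha$.

Define
\[
\ket{\phi_l}=U_l\kket K,\qquad \ket{\tilde\phi_l}=(\Pi_l^B\otimes\Pi_l^E)\ket{\phi_l}.
\]
Put $\ket\phi=L^{-1/2}\sum_l\ket{\phi_l}\ket l_F$, and define $\ket{\tilde\phi}$ likewise. The vector $\ket\phi$ is the dilated output of the mixture $L^{-1}\sum_l\cN_{x_l}^{\otimes n}$, with environment $EF$. The mean in Lemma~\ref{lem:moments} gives $\E\phi_{REF}=(I/d)\otimes\sigma$ for a state $\sigma$. It also gives $\E\|\ket\phi\|^2=1$ and $\E\|\ket\phi-\ket{\tilde\phi}\|^2\le2^{-\beta n}$. By Cauchy--Schwarz,
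\begin{equation}
\E\|\phi_{REF}-\tilde\phi_{REF}\|_1\le2\cdot2^{-\beta n/2}.
\label{eq:trunc}
\end{equation}

Let $A_{le}=\Pi_l^B\bra eU_l$, where $e$ runs over an orthonormal basis of the range of $\Pi_l^E$. The operator $B_l=\sum_eA_{le}\rho A_{le}^\dagger$ has trace at most one and norm at most $2^{-n(S_l^B-\delta/8)}$. The $(e,e')$ block of $Z_{ll'}=\Tr_B\ket{\tilde\phi_l}\!\bra{\tilde\phi_{l'}}$ is the transpose of $K^\dagger A_{l'e'}^\dagger A_{le}K$. Lemma~\ref{lem:moments} therefore gives
\begin{align*}
\lim_{r\to\infty}\E\|Z_{ll'}-\E Z_{ll'}\|_2^2
&=\sum_{e,e'}\|\rho^{1/2}A_{l'e'}^\dagger A_{le}\rho^{1/2}\|_2^2\\
&=\Tr B_lB_{l'}\le2^{-n(S_l^B-\delta/8)}.
\end{align*}
For each $n$, only finitely many limits occur here and in Step~3. Fix $r$ so large that each stated bound holds up to a factor of two.

The rank of $Z_{ll'}-\E Z_{ll'}$ is at most $d\,2^{n(S_l^E+\delta/8)}$. Also $d\le2^{nR+1}$ and $S_l^B-S_l^E\ge R+3\delta/4$. Consequently,
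\[
\E\|Z_{ll'}-\E Z_{ll'}\|_1\le2\cdot2^{-n\delta/4}.
\]
The operator $\tilde\phi_{REF}$ consists of the $L^2$ blocks $Z_{ll'}/L$. Summing over them and using \eqref{eq:trunc} twice gives
\begin{multline}
\E\|\phi_{REF}-(I/d)\otimes\sigma\|_1\\
\le\zeta:=4\cdot2^{-\beta n/2}+2L\,2^{-n\delta/4}.
\end{multline}
Fix $\alpha$ so small that $L\zeta^{1/4}$ decays exponentially. With probability at least $1-\sqrt\zeta$,
\begin{equation}
\|\phi_{REF}-(I/d)\otimes\sigma\|_1\le\sqrt\zeta,\quad \|\mathsf G-I/d\|_1\le\sqrt\zeta .
\label{eq:good}
\end{equation}
The second inequality follows from the first by tracing out $EF$.

\emph{Step 3: energy.} Choose a constant $N_0\ge N$ with $(N_0+1)^M>4^R$. Let $\mathsf G_0=V^\dagger\rho_{N_0}V$ and $\mathsf H_0=V^\dagger\hat n\rho_{N_0}V$. Since $\|\rho_{N_0}\|=(N_0+1)^{-m}$, Lemma~\ref{lem:moments} gives
\[
\E\|d\mathsf G_0-I\|_2^2+\E\|d\mathsf H_0-mN_0I\|_2^2\le\frac{Cm^2d^2}{(N_0+1)^m}\to0 .
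\]
With probability tending to one, $d\mathsf G_0\succeq I/2$ and $d\mathsf H_0\preceq(mN_0+1)I$. Every normalized vector in the range of $\rho_{N_0}^{1/2}V$ then has mean photon number at most $2(mN_0+1)$.

Changing the envelope from $N_0$ to $N'$ reweights the photon-number distribution by a decreasing function, which cannot increase its mean. Hence $\|W^\dagger\hat nW\|\le2(mN_0+1)$. Since $K=W\mathsf G^{1/2}$, \eqref{eq:good} implies
\begin{equation}
d^{-1}\Tr W^\dagger\hat nW\le\Tr K^\dagger\hat nK+2(mN_0+1)\sqrt\zeta .
\label{eq:energy}
\end{equation}
The last term tends to zero, and $\E\Tr K^\dagger\hat nK=mN'$. By Markov's inequality, $\Tr K^\dagger\hat nK\le m(N+N')/2$ with probability at least $(N-N')/(N+N')$. The other required events have probability tending to one. For large $n$, some code therefore satisfies \eqref{eq:good} and has energy $N$.

\emph{Step 4: decoding.} For this code, \eqref{eq:lowdin} is at most $\|\mathsf G-I/d\|_1^{1/2}\le\zeta^{1/4}$. The $REF$ state produced by $d^{-1/2}\kket W$ is then within $4\zeta^{1/4}$ of $(I/d)\otimes\sigma$ in trace norm. Decoupling gives one decoder with infidelity at most $4\zeta^{1/4}$ on the mixture. Since $\Fe$ is linear in the channel, the infidelity at each $x_l$ is at most $4L\zeta^{1/4}$. By \eqref{eq:cont}, it is at most $4L\zeta^{1/4}+Cn2^{-\alpha n/4}$ throughout $\mathcal S$. Both terms decay exponentially.
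\end{IEEEproof}

For $M=1$, $Y_{\rm ex}=0$, and $\tau\ge1/2$, the rate $q_N(\tau)$ is the energy-constrained quantum capacity~\cite{WQ}. GKP codes thus achieve that capacity at every fixed energy.

\subsection{Converse and the value of the frames}
Let $Y_{\rm ex}=0$. Suppose that the spectrum $\bm\tau$ lies in a compact set $\mathcal T$ and that the frames are arbitrary. A rate is achievable if codes of energy $N$ have $\Fe\to1$ uniformly over these channels. Encoders and decoders may be arbitrary quantum channels. Following the regime labels of~\cite{Koudia}, we distinguish four capacities:
\begin{itemize}
\item $Q_1$: both ends know $T$;
\item $Q_{\rm rx}$: the receiver knows $T$ and the transmitter knows $\bm\tau$;
\item $Q_2$: both ends know only $\bm\tau$;
\item $Q_3$: both ends know only $\mathcal T$.
\end{itemize}
Write $\tau_j^*=\tau_{M+1-j}$ and $[z]_+=\max\{z,0\}$.

\begin{theorem}\label{thm:capacity}
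For every $M$, $N$, and $\mathcal T$,
\begin{multline}
\min_{\bm\tau\in\mathcal T}\sum_jq_N(\tau_j)\le Q_3\le Q_2\le Q_{\rm rx}\\
\le\min_{\bm\tau\in\mathcal T}\frac12\sum_j\big[q_N(\tau_j)+q_N(\tau_j^*)\big]_+ .
\label{eq:capacity}
\end{multline}
All five quantities are equal, and GKP codes achieve them, if every $\bm\tau\in\mathcal T$ satisfies
\begin{equation}
\tau_j+\tau_j^*\ge1\quad\text{for all }j.
\label{eq:pairing}
\end{equation}
The three capacities vanish if some $\bm\tau\in\mathcal T$ has $\tau_j+\tau_j^*\le1$ for all $j$. For $M=2$ they equal $\min_{\bm\tau\in\mathcal T}[q_N(\tau_1)+q_N(\tau_2)]_+$ with no condition on $\mathcal T$.
\end{theorem}

The converse compares the receiver in one frame with the environment in the reversed frame. Culf and Albert~\cite{CA} also exploit the symmetry $\tau\leftrightarrow1-\tau$ for their ensemble. The conditional-entropy estimate is of the kind used in~\cite{TGW}, and it requires no degradability assumption.

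\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:universal}, and more information cannot reduce capacity. For the upper bound, fix $\bm\tau$ and an encoder that does not depend on the frames. Apply it to half of a maximally entangled state, with reference $R$. All entropies below are finite by the energy constraint.

Fix an input frame $U$. Let $N_j$ be the mean photon number in its $j$th mode, averaged over the $n$ uses. For any $\bm v\in[0,1]^M$, let $B_{\bm v}$ be the output when these modes have transmissivities $v_j$. Put $J(\bm v)=-S(R|B_{\bm v})$.

We first show that, for $\bm u\ge\bm v$ componentwise,
\begin{equation}
J(\bm u)-J(\bm v)\le n\sum_j\big[q_{N_j}(u_j)-q_{N_j}(v_j)\big].
\label{eq:lipschitz}
\end{equation}
The relative entropy of $B_{\bm u}$ to the product thermal state with occupations $u_jN_j$ is $n\sum_jg(u_jN_j)-S(B_{\bm u})$. Further loss maps this pair of states to the corresponding pair for $\bm v$. Data processing gives
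\begin{equation}
S(B_{\bm u})-S(B_{\bm v})\le n\sum_j\big[g(u_jN_j)-g(v_jN_j)\big].
\label{eq:gauss}
\end{equation}
Split each mode into systems $B'$, $C$, and $E$ with power fractions $v_j$, $u_j-v_j$, and $1-u_j$. Up to isometries, $B'C$ is $B_{\bm u}$ and $CE$ is $B_{\bm1-\bm v}$. Weak monotonicity of entropy gives
\begin{align*}
J(\bm u)-J(\bm v)&=S(C|B')-S(C|B'R)\\
&\le S(C|B')+S(C|E).
\end{align*}
Apply \eqref{eq:gauss} to the pair $(\bm u,\bm v)$ for the first term, and to $(\bm1-\bm v,\bm1-\bm u)$ for the second. This proves \eqref{eq:lipschitz}.

Now take $\bm v=\bm1-\bm\tau^*$ and $u_j=\max\{\tau_j,v_j\}$. Data processing gives $J(\bm\tau)\le J(\bm u)$. The outputs for $\bm\tau^*$ and $\bm v$ are complementary, so weak monotonicity gives $J(\bm\tau^*)\le-J(\bm v)$. Hence
\begin{equation}
J(\bm\tau)+J(\bm\tau^*)\le n\sum_jf_j(N_j),
\label{eq:pair}
\end{equation}
where $f_j(z)=q_z(u_j)-q_z(v_j)=[q_z(\tau_j)+q_z(\tau_j^*)]_+$.

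Each $f_j$ is a sum of two functions $g(az)-g(bz)$ with $a\ge b\ge0$. Such a function is nonnegative, and its second derivative is
\[
\frac1{z\ln2}\left(\frac b{bz+1}-\frac a{az+1}\right)\le0 .
\]
It is thus concave on $[0,\infty)$, and so also nondecreasing.

Average \eqref{eq:pair} over a Haar-random $U$. Then $\E N_j\le N$. Reversing the columns of $U$ preserves its law, so $\E J(\bm\tau^*)=\E J(\bm\tau)$. Jensen's inequality gives
\[
\E J(\bm\tau)\le\frac n2\sum_jf_j(N).
\]
Suppose that a decoder, which may depend on the frames, has output $\hat R$ and infidelity $\epsilon$. The quantum Fano inequality gives $S(R\hat R)\le1+2\epsilon\log_2d$. Data processing and the triangle inequality for entropy then give
\[
J(\bm\tau)\ge S(R)-2S(R\hat R)\ge(1-4\epsilon)\log_2d-2 .
\]
Averaging, dividing by $n$, and letting $\E\epsilon\to0$ proves \eqref{eq:capacity}. The special cases follow because $q_N(\tau_j)+q_N(\tau_j^*)$ has the sign of $\tau_j+\tau_j^*-1$.
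\end{IEEEproof}

\begin{corollary}\label{cor:value}
Fix one spectrum with $0<\tau_j<1$. Put $s_j=\log_2[\tau_j/(1-\tau_j)]$, and let $\Gamma=\lim_{N\to\infty}(Q_1-Q_3)$ be the capacity gained from the frames. Then $\Gamma>0$ if and only if $\tau_1>1/2>\tau_M$, and in that case $\Gamma\ge\min\{s_1,-s_M\}$. Under \eqref{eq:pairing}, $\Gamma=\sum_j[-s_j]_+$.
\end{corollary}
\begin{IEEEproof}
As $N\to\infty$, $q_N(\tau_j)\to s_j$ and $Q_1\to\sum_j[s_j]_+$~\cite{WPG}. Under \eqref{eq:pairing}, $Q_3\to\sum_js_j$, which gives the last claim. In particular, $\Gamma=0$ if $\tau_M\ge1/2$. If $\tau_1\le1/2$, both capacities vanish. In the remaining case, \eqref{eq:capacity} gives
\[
\Gamma\ge\tfrac12\sum_j\big([s_j]_++[s_{M+1-j}]_+-[s_j+s_{M+1-j}]_+\big).
\]
Every summand is nonnegative. Those with $j=1$ and $j=M$ equal $\min\{s_1,-s_M\}$.
\end{IEEEproof}

\section{Benchmark Results}\label{sec:bench}
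The 10-km link of~\cite{Koudia} has $Y_{\rm ex}=0$ and reference singular amplitudes $(0.98,0.90,0.82)$. Its coupled version has amplitudes $(0.97901,0.90023,0.82062)$. Three logical qubits are sent in one use, with about $29.46$ photons per mode.

We use the envelope $N=29$ and two three-qubit lattices, each with $\Lambda=2\Lp$. The \emph{square} code has $\Lp=\mathbb Z[i]^3/\sqrt2$, as in~\cite{Koudia}. The \emph{Klein} code has $\Lp=7^{-1/4}\mathcal L$, where $\mathcal L$ is the lattice of the Klein quartic~\cite{BS,Elkies}.

We need three facts from~\cite{Elkies}. First, $\mathcal L$ is a unimodular Hermitian lattice of rank three over $\mathbb Z[(1+\sqrt{-7})/2]$. Thus $(2/\sqrt7)^{1/2}\mathcal L$ is symplectically self-dual, and $d=8$. Second, the numbers $a_k$ of its vectors of squared length $k=1,2,3,4$ are $0,42,56,84$. Third, it is invariant under a unitary group of order $168$ that acts irreducibly on $\mathbb C^3$ and on $\operatorname{Sym}^2\mathbb C^3$.

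\begin{corollary}\label{cor:bench}
Let $T$ have arbitrary frames and singular amplitudes at least $(0.979,0.9,0.82)$, with $Y_{\rm ex}=0$. Suppose that only the receiver knows $T$. In one use, with fewer than $29.001$ photons per mode on average:
\begin{enumerate}
\item[(a)] A shared Haar-random passive mesh and logical Pauli give $\FG\ge\Fe\ge0.978$ for the square code, and $\FG\ge\Fe\ge0.992$ for the Klein code.
\item[(b)] For any prior on such $T$, one fixed mesh and one fixed Pauli attain these lower bounds on average.
\item[(c)] The Klein code with no mesh and no randomness has $\Fe\ge0.927$ for every such $T$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The receiver can add loss, so we may take the amplitudes equal to $(0.979,0.9,0.82)$. Equation~\eqref{eq:kappa} gives $\bm\kappa\ge(14.6,3.8,1.92)$ and $\nu_j>22$.

Both dual lattices have squared minimum at least $1/2$. Sphere packing allows at most $(1+2\sqrt{k+1})^6$ vectors with $|\mu|^2<(k+1)/2$. Therefore
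\[
\theta\le\sum_{k\ge1}(1+2\sqrt{k+1})^6e^{-46k}<10^{-16}.
\]
Also $\Theta\le1+\theta$, because $\Lambda=2\Lp$. For the energy, use \eqref{eq:poisson} with
\[
\Tr[\hat n\rho_ND(\mu)]=\big[3N-\pi N(N+1)|\mu|^2\big]e^{-\pi(N+\frac12)|\mu|^2}.
\]
The same packing bound gives $\|W^\dagger\hat nW-3NI\|<10^{-12}$. It remains to bound $\Sigma$.

(a) Fix $\mu$ with $|\mu|^2=w$. After a Haar-random mesh, the fractions $|\mu_j|^2/w$ are uniform on the simplex, with density $2$ in the first two coordinates. Insert the lower bounds on $\kappa_j$ and extend the integral to the positive quadrant. This gives
\begin{equation}
\E e^{-\pi\kappa(\mu)}\le\frac{2e^{-1.92\pi w}}{(\pi w)^2(12.68)(1.88)}\le0.00851\,\frac{e^{-1.92\pi w}}{w^2}.
\label{eq:haar}
\end{equation}

For the square code, $w=k/2$ with integer $k$, and twelve vectors have $k=1$. Take $z=0.0491>e^{-0.96\pi}$ and $\vartheta=\sum_{i\in\mathbb Z}z^{i^2}$, so that $\vartheta^6<1.755$. Then
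\[
\E\Sigma\le0.03404\left[12z+\tfrac14(\vartheta^6-1-12z)\right]<0.0215 .
\]

For the Klein code, $w=k/\sqrt7$. Take $y=0.1024>e^{-1.92\pi/\sqrt7}$. Packing gives $a_k\le(1+\sqrt{2k})^6$. The resulting bound on $a_ky^k$ is below $0.0586$ at $k=5$, and its successive ratios are below $0.16$. Thus $\sum_{k\ge5}a_ky^k<0.07$, and
\[
\E\Sigma\le0.05957\left[\tfrac{42}4y^2+\tfrac{56}9y^3+\tfrac{84}{16}y^4+\tfrac{0.07}{25}\right]<0.0072 .
\]
Theorem~\ref{thm:oneshot} and $(1+a)^{-1}\ge1-a$ prove (a).

(b) Average (a) over the prior. Choose a mesh whose mean $\Fe$ is at least the Haar average. Then choose a Pauli whose mean $\FG$ is at least the Pauli average. The second choice does not change $\Fe$.

(c) Put $\xi=|\mu_3|^2/w$. Then $e^{-\pi\kappa(\mu)}\le f(\xi):=e^{-\pi w(3.8-1.88\xi)}$. By Schur's lemma, the averages of $\xi$ and $\xi^2$ over each shell are $1/3$ and $1/6$, in every frame. The distribution with masses $8/9$ at $1/4$ and $1/9$ at $1$ has the same two moments.

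Since $f'''>0$, the quadratic that is tangent to $f$ at $1/4$ and meets it at $1$ dominates $f$ on $[0,1]$. Each shell average is therefore at most $[f(1)+8f(1/4)]/9$. With $y'=0.0192>e^{-3.33\pi/\sqrt7}$,
\[
\Sigma\le\tfrac19\sum_ka_k\big[y^k+8(y')^k\big]<\frac{0.58+8(0.016)}9<0.0787 .
\]
Theorem~\ref{thm:oneshot} gives $\Fe\ge0.927$.
\end{IEEEproof}

Table~\ref{tab:bench} compares these guarantees with~\cite{Koudia}. The Klein code lowers the best reported entanglement infidelity by a factor of more than $18$, with less energy and no transmitter CSI. The square-code row uses the same type of transmitter as~\cite{Koudia}, so most of the gain comes from the recovery.

\begin{table}[t]
\centering
\caption{Three logical qubits in one use of the 10-km link. The upper rows are simulated values from~\cite{Koudia} with local recovery. The lower rows are proved bounds with joint recovery.}
\label{tab:bench}
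\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcc}
\toprule
Design & Frames known to & $\FG$ & $\Fe$\\
\midrule
Joint $\Fe$ mesh~\cite{Koudia} & both ends & 0.8659 & 0.8494\\
GHZ-optimized mesh~\cite{Koudia} & both ends & 0.8701 & 0.8378\\
\midrule
Klein, no randomness & receiver & -- & $\ge0.927$\\
Square, random mesh & receiver & $\ge0.978$ & $\ge0.978$\\
Klein, random mesh & receiver & $\ge\mathbf{0.992}$ & $\ge\mathbf{0.992}$\\
\bottomrule
\end{tabular}
\end{table}

\textit{Rates without CSI.} At the reference spectrum and $N=29.46$, Theorem~\ref{thm:capacity} gives $Q_3=Q_2=Q_{\rm rx}\approx7.13$ qubits per use. Full CSI with unlimited energy gives $\sum_js_j\approx7.73$. The three-qubit logical channels of~\cite{Koudia} have reported coherent information up to $1.66$.

\textit{Distance.} The link has modal power-loss rates $\bm\gamma=(0.00404,0.02107,0.03969)$ km$^{-1}$. For any coherent coupling, the propagation equation gives $e^{-\gamma_3\ell}\le\tau_j\le e^{-\gamma_1\ell}$ at length $\ell$. Liouville's formula gives $\tau_1\tau_2\tau_3=e^{-(\gamma_1+\gamma_2+\gamma_3)\ell}$. Up to $17.4$ km, $\tau_3\ge1/2$, and the frames add no capacity at high energy. Up to $22.8$ km, $\tau_2\tau_3\ge e^{-(\gamma_2+\gamma_3)\ell}\ge1/4$. This implies $\tau_2\ge1/2$ and $\tau_1+\tau_3\ge1$, so \eqref{eq:capacity} is exact throughout that range.

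\section{Discussion}
The results separate two roles of the singular frames. At the transmitter, they allow energy to be allocated among the modes and withheld from those with $\tau_j<1/2$. Only the second benefit survives at high energy. Under \eqref{eq:pairing}, an uninformed transmitter pays the full negative coherent information of each such mode, and no other code does better. The converse needs only the Haar-averaged fidelity. Its proof is unchanged if the frames are redrawn independently at every use.

At the receiver, the importance of the frames depends on the coherence time. Suppose that $U_R$ is Haar random and unknown during a single use. The sectors of fixed total photon number carry inequivalent irreducible representations of $U(M)$, so the averaged output retains only that number. The channel is then entanglement breaking, and $\Fe\le1/d$. When the frames persist over a long block, Theorem~\ref{thm:universal} removes the need for receiver CSI. The near equality of the singular-value and statistical designs in~\cite{Koudia} has the exact counterpart $Q_2=Q_3$ under \eqref{eq:pairing}. On the benchmark link, however, both are within $8\%$ of the full-CSI capacity.

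\paragraph{Limitations and extensions.}
Our decoders are joint quantum operations, and they are more demanding than local Steane recovery. The Petz map is an explicit substitute that at most doubles the infidelity~\cite{BK}, but we give no efficient circuit. The lattices of Theorem~\ref{thm:universal} are obtained by random selection. For $M\ge3$, the bounds in \eqref{eq:capacity} differ when the quantities $\tau_j+\tau_j^*-1$ take both signs, and we do not determine the capacity there. With excess noise, we prove achievability but not optimality.

\section{Conclusion}
GKP codes of fixed mean energy attain the thermal-input coherent information of Gaussian QuMIMO links with no CSI at either end. For pure loss, this gives the exact capacity under unknown frames for all two-mode links and for all spectra satisfying the pairing condition. At high energy, the frames add capacity precisely when the transmissivities lie on both sides of $1/2$. In one use of the three-mode benchmark, receiver CSI and joint recovery suffice for GHZ and entanglement fidelities of at least $0.992$.

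\end{document}
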